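# Splitting bright matter-wave solitons on static repulsive barriers: attaining the energetic threshold without radiation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the splitting of a bright Gross–Pitaevskii soliton by a static repulsive potential. Helm, Rooney, Weiss and Gardiner showed that a fraction $T$ of the atoms cannot be separated from the rest unless the incident velocity satisfies $v\ge\frac12\sqrt{T(1-T)}$. We prove the converse. Whenever this inequality holds, a smooth, non-negative, compactly supported barrier converts the soliton into one transmitted and one reflected soliton, in the prescribed proportion up to an arbitrarily small error. The radiated fraction stays arbitrarily small at all later times. The threshold for equal splitting is therefore exactly $v=1/4$.

## I. INTRODUCTION

An attractive Bose–Einstein condensate in a tight waveguide can form a bright soliton, a wave packet that travels without spreading. A repulsive barrier divides such a packet coherently, and both splitting and recombination have been observed [1]. An ideal beamsplitter of this kind would deliver two solitons, in a chosen proportion, and nothing else.

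Helm, Rooney, Weiss and Gardiner [2], following Ref. [3], identified the obstacle at low velocity. Separating a fraction $T$ costs binding energy, which the motion must supply. In soliton units this requires
$$v\ge\tfrac12\sqrt{T(1-T)}.\tag{1}$$
Their simulations with a Gaussian barrier respect the bound but leave a gap between it and the observed transmissions. Related energy arguments appear in Ref. [4].

Rigorous results treat two extremes. A slow soliton crosses or rebounds from a weak barrier intact [5], and a sufficiently slow one is reflected intact by any fixed repulsive potential [6]. A very fast soliton is split by a $\delta$-function barrier, but equal splitting leaves a fraction $3-2\sqrt2\approx17\%$ of the atoms as radiation [7]. When the incident state already contains several solitons, a barrier can separate them [8], and suitable perturbations can alter their eigenvalues [9].

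This paper shows that Eq. (1) is the only obstruction, for a single incident soliton and a static repulsive potential. To our knowledge, neither the sufficiency of Eq. (1) nor radiation-free splitting in this setting has been established before. We draw on soliton perturbation theory [10], Bäcklund coordinates [11,12], phase-locked excitation of solitons [13], and topological shooting [14].

Section II defines the system and Sec. III states the result. Section IV analyses a pair of solitons in a weak potential. Section V shows how a small second soliton can be created, and Sec. VI assembles the barrier.

## II. PHYSICAL SYSTEM

In the units of Ref. [2], and without an axial trap,
$$i\psi_t+\tfrac12\psi_{xx}+|\psi|^2\psi=V(x)\psi,\qquad \psi(x,0)=\psi_0=\tfrac12\operatorname{sech}(x/2)\,e^{ivx}.\tag{2}$$
We call solutions with $V=0$ *free*, and write $\|\cdot\|$ for the $L^2$ norm. The mass $\|\psi\|^2=1$ and the energy $E(\psi)+\int V|\psi|^2$ are conserved, where $E=\frac12\int(|\psi_x|^2-|\psi|^4)$. A soliton of amplitude $\eta$ and velocity $v$ has mass $2\eta$ and energy $\eta v^2-\eta^3/3$.

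We use the following standard facts [15]:

- For $V\ge0$ the solution is global and bounded in $H^1$. On finite time intervals it depends continuously in $L^2$ on $V$, under bounded, locally uniform convergence.
- The sharp Gagliardo–Nirenberg inequality gives $E(\psi)\ge-\|\psi\|^6/24$.
- Solutions of $iw_t+\frac12w_{xx}=F$ obey the Strichartz estimate
$$\|w\|_{L^\infty_tL^2_x}+\|w\|_{L^4_tL^\infty_x}\le C\big(\|w(0)\|+\|F\|_{L^1_tL^2_x+L^{4/3}_tL^1_x}\big).\tag{3}$$

## III. SOLITON SPLITTING

### A. Overview

Put $\eta_+=T/2$ and $\eta_-=(1-T)/2$. We say that $V$ *splits the soliton to accuracy $\alpha$* if $\int V|\psi_0|^2<\alpha$ and, for all large $t$,
$$\Big\|\psi(t)-\sum_\pm\eta_\pm\operatorname{sech}[\eta_\pm(x-x_\pm(t))]\,e^{i[u_\pm x+\theta_\pm(t)]}\Big\|<\alpha,\tag{4}$$
where $x_\pm(t)/t\to u_\pm$ and $u_-<0<u_+$.

**Theorem.** *Let $0<T<1$ and $v>0$. There is, for every $\alpha>0$, a non-negative $V\in C_c^\infty(\mathbb R)$ that splits the soliton to accuracy $\alpha$ if and only if Eq. (1) holds. In that case the barrier can be placed arbitrarily far to the right of the initial soliton, and $u_\pm$ lie within $\alpha$ of $\pm u$, where*
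$$u=\sqrt{v^2-T(1-T)/4}.$$

The barrier has three parts. A *seeding* grating draws a very small second soliton out of the first, at nearly the same velocity. A sequence of weak *pumping* gratings then transfers mass to it, at the expense of the common velocity. Finally a broad *sorting* hill transmits one soliton and reflects the other.

By changing $T$ slightly we may assume that
$$u>0,\qquad T\ne\tfrac12,\qquad (1-T)^2v/u\notin\mathbb Z.\tag{5}$$
It suffices to obtain errors $O(\alpha)$ for small $\alpha$. Constants $C,c>0$ depend only on $T$ and $v$ unless stated otherwise.

### B. Analysis of the energetic bound

Necessity is the argument of Ref. [2]. If Eq. (4) holds, then at late times $|\psi|=O(\alpha)$ at some point $x_b$ between the solitons. Subtracting $\psi(x_b)e^{-|x-x_b|}$ changes $E$ by $O(\alpha)$. It leaves two disjoint pieces, of masses $T+O(\alpha)$ and $1-T+O(\alpha)$. Since $V\ge0$,
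$$\frac{v^2}2-\frac1{24}\ge-\frac{T^3+(1-T)^3}{24}-O(\alpha),$$
which gives Eq. (1). The rest of the paper proves sufficiency.

## IV. SOLITON PAIRS IN WEAK POTENTIALS

### A. Bäcklund coordinates

For $\eta=\operatorname{Re}z>0$ consider the Zakharov–Shabat system [16]
$$\phi_1'=\tfrac z2\phi_1+w\phi_2,\qquad \phi_2'=-\bar w\phi_1-\tfrac z2\phi_2 ,$$
with $R=\|w\|^2$ small compared with $\eta$. Let $\phi^-\sim(e^{zx/2},0)$ at $-\infty$ and $\phi^+\sim(0,e^{-zx/2})$ at $+\infty$, and set $\phi=e^c\phi^-+\phi^+$. Then $\phi\propto(e^\zeta+q,\,1+pe^\zeta)$, where
$$p'=-zp-\bar w-wp^2,\quad q'=zq+w+\bar wq^2,\quad \zeta=c+zx+\int_{-\infty}^x\!wp-\int_x^\infty\!\bar wq .$$
Iteration from $p(-\infty)=q(\infty)=0$ gives
$$|p|+|q|\le C\min\Big(\sqrt{R/\eta},\frac{\|w\|_\infty}\eta\Big),\quad \|p\|+\|q\|\le \frac{C\sqrt R}\eta,\quad |\zeta-c-zx|\le \frac{CR}\eta .\tag{6}$$
The nonlinear terms contribute $O(R\|w\|_\infty/\eta^2)$ to $p$ and $q$.

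Define the unit vector $\mathbf n=(n_\perp,n_3)=(2\phi_1\bar\phi_2,\,|\phi_1|^2-|\phi_2|^2)/|\phi|^2$. The Bäcklund transformation adds a soliton to $w$:
$$\psi=w+\eta n_\perp,\qquad |\psi|^2=|w|^2+\eta n_3',\qquad \eta n_3=(\log|\phi|^2)'.$$
The new field has eigenvalue $z$ and eigenfunction $\chi=(-\bar\phi_2,\bar\phi_1)/|\phi|^2$.

For two solitons take $z_j=\eta_j+iv_j$ and constants $c_j$, and add soliton 2 first. Then add soliton 1 using $(z_1+\bar z_2-2\eta_2\Pi)\phi^{(1)}$, where $\Pi$ projects orthogonally onto $\phi^{(2)}$. The result has the form
$$(\psi-w,\,N)=\eta_1\mathbf n_1+\eta_2\boldsymbol\Xi(\mathbf n_1,\mathbf n_2),\qquad |\psi|^2=|w|^2+N'.\tag{7}$$
Here $\boldsymbol\Xi$ is equivariant under rotations about the third axis, and it is smooth for $z_1\neq z_2$, up to $\eta_2=0$. We define the positions $x_j=-\operatorname{Re}c_j/\eta_j$ and put $\rho_j=\eta_j(x-x_j)$. The squared modulus of eigenfunction $j$ is comparable to a multiple of $\operatorname{sech}\rho_j$.

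We use three known properties of these coordinates [11,12].

- **(B1)** Solitons can be added or removed in either order. Mass and $E$ are the sums of those of $w$ and of the solitons. The coordinates depend continuously on $\psi\in L^2$.
- **(B2)** For a free solution, $w$ is free, $z_j$ is constant and $\dot c_j=iz_j^2/2$.
- **(B3)** For one soliton and small $w$, the change of coordinates is smooth in $L^2$ and in $H^2$. It respects translations, phase rotations, boosts and scaling.

We call a state *admissible* if it has two eigenvalues with
$$\eta_1-\eta_2\ge|1-2T|/4,\qquad |v_j|\le2v,\qquad R=1-2\eta_1-2\eta_2\le r_0\eta_2 ,$$
where $r_0$ is a small constant fixed below.

The potential acts infinitesimally as $\psi\mapsto e^{-iVt}\psi$. A gauge transformation turns this into $z\mapsto z+iV't$. The Wronskian of $\chi$ with its variation is therefore
$$\mathcal W(x)=\int_{-\infty}^x(\dot z+iV')\chi_1\chi_2\,dx',\tag{8}$$
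and it must vanish at $+\infty$. Differentiating $\phi$ shows that the Wirtinger derivative $\partial_cn_3$ is proportional to $\chi_1\chi_2$, with $\eta\int\partial_cn_3=1$. Either soliton can be regarded as the last one added, so
$$\dot z_j=-i\int V'\partial_{c_j}N\,dx=i\int V\partial_{c_j}|\psi|^2dx,\tag{9}$$
$$\int\partial_{c_j}N\,dx=1,\qquad|\partial_{c_j}N|\le C\eta_j\operatorname{sech}\rho_j .\tag{10}$$
Distant parts of the potential thus have an exponentially small effect on $z_j$.

### B. Local limits and free flight

Take a sequence of admissible solutions on a fixed time interval, with $\eta_2$ bounded below and the origin at $x_j(0)$. Suppose that the potentials are bounded in $C^1$ and that $V'\to0$ locally uniformly. After removing a phase, the $H^1$ bound gives a subsequence converging locally uniformly to a free solution.

We first identify the limit at $t=0$. Along a further subsequence, $w$ converges weakly and $p,q$ converge locally uniformly. If both solitons stay at bounded distance, the limit has the form (7), with remainder mass at most $R$. By Eq. (6), each $c_k$ is shifted by $O(R/\eta_k)$. If the other soliton escapes, regard it as part of the background. Equation (6) then shows that the limit is a one-soliton state with remainder mass at most $CR$.

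As long as $x_j(t)$ stays bounded, Eqs. (9) and (10) give $\dot z_j\to0$. The exponentially localized eigenfunctions then converge to that of the free limit, whose center moves at velocity $v_j$ by (B2). Since $x_j(t)$ is continuous, a first-exit-time argument gives
$$|x_j(t)-x_j(0)-v_jt|\le C/\eta_j$$
far enough along the sequence, with $C$ independent of the interval. Moreover $\partial_{c_j}N$ converges in $L^1$. This has two consequences.

*Free flight.* If $V'$ is small on a large neighborhood of a soliton, its displacement over a time $\Delta t$ is
$$\Delta x_j=\int v_j\,dt+o(1)\,\Delta t+O(1/\eta_j).\tag{11}$$

*First-order response.* Suppose that $V=\epsilon\tilde V$ near the soliton, apart from contributions $o(\epsilon)$ to Eq. (9), and that $\tilde V$ converges locally in $C^1$. Then as $\epsilon\to0$,
$$\frac{\Delta z_j}\epsilon\to\int F_j\,dt,\qquad F_j=i\int\tilde V\partial_{c_j}|\psi|^2dx,\tag{12}$$
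with $F_j$ evaluated on the free limit. For compactly supported $\tilde V$ and $v_j\ne0$, Eqs. (10) and (11) extend this to the entire crossing. These statements hold along every sequence, and hence uniformly.

### C. Analysis of the effect of the remainder

The seed will be very small, so we need estimates that are uniform as $\eta_2\to0$.

Consider a free solution with one soliton of amplitude bounded below, or with two solitons and $v_1=v_2$. Let $\eta$ be the smallest amplitude, and suppose that $\|w\|^2\le\bar R$ with $r=\bar R/\eta$ small. Let $F_j^0$ denote $F_j$ for $w=0$, and let $\langle\cdot\rangle$ denote a time average over an interval of length $\tau\ge\bar R^{-2}$. We show that
$$\langle|F_j-F_j^0|\rangle\le C\bar R\,\|\tilde V\|_\infty .\tag{13}$$

There is a better bound for a periodic $\tilde V$ of wavenumber $K$. For a pair we require $K|v_1|=(\eta_1^2-\eta_2^2)/2$. Call the grating *nonresonant* if some multiple $h\le C/\eta^2$ of $2\pi/(K|v_1|)$ satisfies $|e^{i\eta^2h/2}-1|\ge1/C$. In that case, as $\tau\to\infty$,
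$$\Big|\Big\langle\sum_j\operatorname{Re}F_j\Big\rangle\Big|\le \big[C\bar R\sqrt r+o(1)\big]\|\tilde V\|_\infty .\tag{14}$$
Since $\dot R=-2\sum\dot\eta_j$, Eq. (14) controls the growth of the remainder.

On time intervals of length $c\bar R^{-2}$, Eq. (3) gives
$$\|w\|_{L^4L^\infty}+\||w|^2w\|_{L^1L^2}\le C\sqrt{\bar R},\qquad\text{hence}\qquad\langle\|w\|_\infty^2\rangle\le C\bar R^2.\tag{15}$$

Put $A=(w,\eta_j\bar p_j,\eta_jq_j)$, so that $|A|\le C\|w\|_\infty$. Put $\varpi=\sum\eta_j\operatorname{sech}\rho_j$, so that $\int\varpi\le C$. Equation (7) expresses $\psi$ pointwise as $\Psi(\zeta,A)$, with these bounds:

- $\Psi(\zeta,0)=O(\varpi)$, and every $\zeta_j$-derivative of $\Psi$ is $O(\eta_j\operatorname{sech}\rho_j)$.
- For $k=1,2$, the $k$th $A$-derivative of $\Psi$ is $O(\eta^{1-k})$. It gains a factor $\operatorname{sech}\rho_j$ when differentiated in $\zeta_j$.

Multiplying the Taylor expansions of $\bar\Psi$ and $\partial_{\zeta_j}\Psi$ gives
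$$\partial_{c_j}|\psi|^2=\partial_{\zeta_j}|\Psi(\zeta,0)|^2+L_j(\zeta)A+O(\varpi|A|^2/\eta),\tag{16}$$
where $L_j$ is real-linear and $|L_j|+|\partial_\zeta L_j|\le C\varpi$. Replacing each $\zeta_k$ by $c_k+z_kx$ changes the first term by $O(\bar R\varpi)$. With Eq. (15), this proves Eq. (13).

In $\sum\operatorname{Re}F_j$ the derivative is a common rotation of the soliton phases, so the first term of Eq. (16) vanishes identically. In the second term, replace $\zeta_k$ by $c_k+z_kx$ and replace $p,q$ by their linear parts. The error in the average is $O(r\bar R)\|\tilde V\|_\infty$. In the frame of the solitons, what remains is $\operatorname{Re}J$, where
$$J(t)=\int\overline{\Lambda(y,t)}\,w(y,t)\,dy .$$
The kernel $\Lambda$ is bounded by a time-independent function of integral $C\|\tilde V\|_\infty$. Rotational equivariance gives $\Lambda(t+h)=e^{i\eta^2h/2}\Lambda(t)$. Therefore
$$(e^{i\eta^2h/2}-1)\langle J\rangle=\Big\langle\int\bar\Lambda(t)\,[w(t+h)-w(t)]\,dy\Big\rangle+o(1).\tag{17}$$

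For a linear wave $w_l$, Plancherel's theorem in time gives the local smoothing bound [17]
$$\int|w_l(y,t+h)-w_l(y,t)|^2dt\le C\int|\hat w_l(\xi)|^2\frac{|e^{-ih\xi^2/2}-1|^2}{|\xi|}\,d\xi\le Ch^{1/2}\|w_l\|^2 .$$
The same bound holds for a wave switched on at a given time, since Eq. (3) controls the extra interval of length $h$. By Duhamel's formula and Eq. (15), it holds for $w$ on intervals of length $c\bar R^{-2}$. The average of $|w(y,t+h)-w(y,t)|$ is thus at most $Ch^{1/4}\bar R^{3/2}\le C\bar R\sqrt r$, for every $y$. Equation (17) now gives Eq. (14).

### D. Resonant exchange of mass

Let $w=0$ and $v_1=v_2>0$. With $\vartheta=\operatorname{Im}(c_1-c_2)$, the construction of Sec. IV A gives
$$|\psi|^2=\partial_x^2\log(P-\cos\vartheta),\qquad P=\frac{\eta_1^2+\eta_2^2}{2\eta_1\eta_2}\cosh\rho_1\cosh\rho_2-\sinh\rho_1\sinh\rho_2 .$$
The first harmonic of the logarithm is $-2b\cos\vartheta$, where $b=P-\sqrt{P^2-1}$. Write $y=x-x_1$ and $D=\eta_2(x_1-x_2)$, so that $\rho_2=\eta_2y+D$.

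Take $\tilde V=\operatorname{Re}(ae^{-iK(x-L)})$, with $K=(\eta_1^2-\eta_2^2)/(2v_1)$. The average of $\int\tilde V|\psi|^2$ over a period is $\operatorname{Re}\mathcal Z$, where
$$\mathcal Z=ae^{i\vartheta-iK(x_1-L)}\mathcal G(D),\qquad \mathcal G(D)=K^2\int b\,e^{-iKy}dy .$$
Equation (9) then gives the mean rates
$$\dot\eta_2=-\dot\eta_1=\tfrac12\operatorname{Im}\mathcal Z,\qquad \dot v_2-\dot v_1=\tfrac12\operatorname{Re}\Big\{\mathcal Z\Big[\Big(1+\frac{\eta_2}{\eta_1}\Big)\frac{\mathcal G'}{\mathcal G}-\frac{iK}{\eta_1}\Big]\Big\},\tag{18}$$
together with $2\eta_1\dot v_1+2\eta_2\dot v_2=-K\operatorname{Im}\mathcal Z$. In particular, the mean rate of change of $\mathcal E=\sum(\eta_jv_j^2-\eta_j^3/3)$ vanishes.

The two rates in Eq. (18) can be prescribed independently when $D$ is large. As $D\to\infty$, both $e^Db/\eta_2$ and $-e^D\partial_Db/\eta_2$ tend to
$$\frac{2\eta_1e^{-\eta_2y}}{(\eta_1^2-\eta_2^2)\cosh(\eta_1y-\rho_*)},\qquad e^{\rho_*}=\frac{\eta_1+\eta_2}{\eta_1-\eta_2}.$$
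Both are dominated by $Ce^{-\eta_2y}\operatorname{sech}\eta_1y$, and the convergence is uniform down to $\eta_2=0$. The Fourier transform of the limit is a nonzero multiple of $1/\cos[\pi(\eta_2+iK)/2\eta_1]$, so it never vanishes. We can therefore fix $D_*$ such that
$$|\mathcal G|\ge c\eta_2,\qquad|\mathcal G'/\mathcal G+1|\le\tfrac12$$
whenever $|D-D_*|\le2$ and $u/2\le v_1\le2v$. For any $\kappa'\in[-2,2]$ and $\kappa\in[-1,1]$, a unique $a$ then makes
$$(\dot\eta_2,\ \dot v_2-\dot v_1)=v_1\eta_2\,(\kappa',\kappa).\tag{19}$$
It satisfies $|a|\le C$ and depends continuously on the data.

Fix a non-negative $g\in C_c^\infty$ with unit integral, and consider the non-negative grating
$$\epsilon\, g\Big(\frac{x-L}\ell\Big)\Big[|a|+\operatorname{Re}\big(ae^{-iK(x-L)}\big)\Big].\tag{20}$$
Choose $a$ and $K$ from the state at the time when $x_1=L$, using the local relative phase $\vartheta=\operatorname{Im}[c_1-c_2+(z_1-z_2)x_1]$. Suppose that $|D-D_*|\le1$ at that time, that $R\le\bar R\le r_0\eta_2$, and that $v_2-v_1=O(\epsilon)$.

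We apply Eq. (12) as $\epsilon\to0$, and then let $\ell\to\infty$. The envelope becomes a slowly varying weight in time, and the constant $|a|$ drops out of Eq. (9). The shifts of $c_k$ in the local limit change the rates by $O(\bar R)$. Equation (13) therefore gives the total changes
$$\Delta\eta_2=\epsilon\ell[\eta_2\kappa'+O(\bar R)],\quad \Delta(v_2-v_1)=\epsilon\ell[\eta_2\kappa+O(\bar R)],\quad |\Delta\mathcal E|+|\Delta R|\le C\epsilon\ell\bar R .\tag{21}$$

When $\eta_2$ is small, its phase advances by only $O(\eta_2^2)$ per period, so the grating is nonresonant. Equation (14) then gives, for a constant $\eta_*>0$,
$$|\Delta R|\le C\epsilon\ell\bar R\sqrt{\bar R/\eta_2}\qquad(\eta_2\le2\eta_*).\tag{22}$$
The thresholds on $\ell$ and $\epsilon$ depend on lower bounds for $\eta_2$ and $\bar R$, but the constants $C$ do not. We now fix $r_0$ so that $C\sqrt{r_0}\ll1$.

## V. CREATING THE SECOND SOLITON

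### A. Analysis of a point source

Let $K_0=1/(8v)$. On long scales, atoms drawn from the incident soliton will obey
$$iU_s+\tfrac12U_{yy}+iK_0MU_y+|U|^2U=f(s)\delta(y),\qquad M=\|U\|^2,\qquad U|_{s=0}=0.\tag{23}$$
The source represents the large soliton, and the transport term represents its recoil.

**Claim.** *For every $r_1>0$ there are a time $S$ and piecewise continuous sources $f_\kappa$, affine in $\kappa\in[-1,1]$ and supported in $[3,S-3]$, with the following properties. Equation (23) has solutions bounded in $H^1$ and $L^2$-continuous in $\kappa$. At time $S$ they have an eigenvalue $Z$ with*
$$|\operatorname{Re}Z-1|\le r_1,\qquad M-2\operatorname{Re}Z\le r_1,\qquad \kappa(\operatorname{Im}Z+K_0M)>0\ \text{ for }\kappa=\pm1.\tag{24}$$

*Adiabatic growth.* For $0\le\lambda\le\lambda_1<1$ define
$$Q_\lambda=\operatorname{sech}(|y|-\log\lambda),\qquad M_\lambda=\|Q_\lambda\|^2,\qquad U_\lambda=e^{-iK_0M_\lambda y}Q_\lambda ,$$
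with $Q_0=0$. Then $U_\lambda$ is a critical point of
$$H_\lambda=\tfrac12\!\int\!\big(|U_y+iK_0MU|^2+|U|^2-|U|^4\big)+2Q_\lambda'(0^+)\operatorname{Re}U(0)+\Lambda_0\big[|U(0)-Q_\lambda(0)|^2+(M-M_\lambda)^2\big].$$
The Hamiltonian flow of $H_\lambda$ is Eq. (23), with source $Q_\lambda'(0^+)+\Lambda_0[U(0)-Q_\lambda(0)]$, plus a real multiple of $U$. A time-dependent phase removes that multiple.

Write $U=e^{-iK_0M_\lambda y}(Q_\lambda+\xi)$ and $M_1=2\operatorname{Re}\int Q_\lambda\xi$. The quadratic part of $H_\lambda$ is at least
$$\int\big[\tfrac12|\xi'|^2+(\tfrac12-3Q_\lambda^2)|\xi|^2\big]-C|M_1|\,\|\xi\|_{H^1}+\Lambda_0\big(|\xi(0)|^2+M_1^2\big).$$
The integral is coercive when $\xi(0)=0$. Indeed, the Dirichlet problem starting at the peak of $\operatorname{sech}$ has ground state $-\operatorname{sech}'$ with eigenvalue zero, and our half-lines start strictly beyond the peak. For large $\Lambda_0$, the whole form is therefore coercive, uniformly in $\lambda\le\lambda_1$.

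Now let $\lambda=\gamma(s-3)$. The difference $d=U-U_\lambda$ evolves with Hamiltonian
$$\tilde H=H_\lambda(U_\lambda+d)-H_\lambda(U_\lambda)+2\gamma\operatorname{Im}\int\bar d\,\partial_\lambda U_\lambda .$$
With constants depending on $\lambda_1$,
$$\tilde H\ge c\|d\|_{H^1}^2-C\gamma^2,\qquad |d\tilde H/ds|\le C\big(\gamma\|d\|_{H^1}^2+\gamma^2\|d\|_{H^1}\big).$$
Gronwall's inequality gives $\|d\|_{H^1}\le C\gamma$ until $\lambda=\lambda_1$.

To justify this calculation, first replace $U(0)$ by a smooth local average. The flow is then a Schrödinger equation with a smooth source, coupled to ordinary differential equations for a translation and a phase. It has smooth solutions, and the implicit function theorem supplies nearby critical points with the same bounds. The uniform estimates give a locally uniform limit as the averaging is removed. No mass is lost, because $\dot M=2\operatorname{Im}[f\bar U(0)]$ holds both before and after the limit. The limiting source is continuous.

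Given $\mu>0$, take $\lambda_1$ near 1 and then $\gamma$ small. Up to a phase, $U$ arrives within $\mu^2$ in $H^1$ of the soliton $U^*=e^{-2iK_0y}\operatorname{sech}y$. For this soliton $\operatorname{Im}Z+K_0M=0$.

*Tuning.* For one further unit of time apply the source $\mu\kappa f_1$. Here $f_1$ is smooth, vanishes at both ends, and changes the mass of $U^*$ by $\mu\kappa$ to first order. The same regularization gives a solution bounded in $H^1$, because
$$\frac d{ds}\big[E(U)+K_0M\mathcal P+2\operatorname{Re}\bar fU(0)\big]=K_0\dot M\mathcal P+2\operatorname{Re}\dot{\bar f}U(0),\qquad\mathcal P=\operatorname{Im}\int\bar UU_y .$$

The solution $U_1$ of the linearized equation with source $f_1\delta$ lies in $H^1$, as one sees by subtracting a multiple of $f_1e^{-|y|-2iK_0y}$. The $L^2$ estimate for the difference, in which the point sources cancel, gives $U=U^*+\mu\kappa U_1+O(\mu^2)$. The same estimate gives continuity in $\kappa$.

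In the rest frame of $U^*$, the correction $U_1$ is an even function plus a translation of $U^*$. Neither changes $\operatorname{Im}Z$ to first order. Hence
$$\operatorname{Im}Z+K_0M=K_0\mu\kappa+O(\mu^2),$$
while $\operatorname{Re}Z-1$ and $M-2\operatorname{Re}Z$ are $O(\mu)$. Taking $\mu$ small and then switching off the source proves the claim.

### B. The seeding grating

Fix such a family with $r_1\ll\min(r_0,\alpha)$. Constants in this subsection may depend on it. For small $\nu$ let $t_s=S/\nu^2$ and
$$V_0(x)=\nu^2\big[B(\nu^2x/v)+\operatorname{Re}G(x)\big].$$
Here $G$ belongs to the compact convex set $\mathcal C$ of smooth functions supported in $v\nu^{-2}[2,S-2]$ with $\|G^{(j)}\|_\infty\le C_j$ for all $j$. The smooth function $B\ge0$ is supported in $[1,S-1]$ and equals $C_0$ on $[2,S-2]$. Thus $V_0\ge0$.

*Bounds valid for every $G$.* Use one-soliton coordinates $(w,z_1,c)$, with position $X$ and central phase $\theta=\operatorname{Im}(c+z_1X)$. Initially $w=0$. Differentiating $w=\psi+2\eta_1\chi_1\bar\chi_2/|\chi|^2$ and using Eq. (8) gives
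$$iw_t+\tfrac12w_{xx}+|w|^2w=V_0w+2i\dot\eta_1\frac{\chi_1\bar\chi_2}{|\chi|^2}+2i\eta_1\frac{\mathcal W\bar\chi_2^2-\bar{\mathcal W}\chi_1^2}{|\chi|^4}.\tag{25}$$
At $w=0$ the right side is the exponentially localized function
$$\Sigma_0=\eta_1e^{i\theta+iv_1(x-X)}\cosh\rho_1\int_{-\infty}^x(\dot v_1+V_0')\operatorname{sech}^2\!\rho_1\,dx',\tag{26}$$
with $\dot v_1$ also evaluated at $w=0$. Its $W^{2,1}$ norm is $O(\nu^2)$.

By (B3), the right side of Eq. (25) differs from $\Sigma_0$ by $O(\nu^2\|w\|_{H^k})$ in $H^k$, for $k=0,2$. More precisely, it equals $\Sigma_0+\mathcal Lw+O(\nu^2\|w\|_{H^2}^2)$, where the linear term $\mathcal L$ is $O(\nu^2)$ on $L^2$. Also
$$\dot X=v_1+O(\nu^2),\qquad\dot\theta=\tfrac12(\eta_1^2+v_1^2)+O(\nu^2).$$

Put $m=\|w\|^2$, and let $\bar m=\max(m,\nu)$ at the start of an interval of length $c\bar m^{-2}$. On that interval Eq. (3) gives $\|w\|_{L^4L^\infty}\le C\sqrt{\bar m}$. Since $|\dot m|\le C\nu^2(\|w\|_\infty+m)$, Gronwall's inequality yields $m\le C\nu$ and $\int_0^{t_s}\|w\|_\infty^2dt\le C$. Applying Eq. (3) to two derivatives then gives $\|w\|_{H^2}\le C\sqrt\nu$. Energy conservation and (B1) give
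$$v(v-v_1)=\frac m8+\frac12\int\bar w(-\partial_x^2-v^2)w+O(\nu^2).\tag{27}$$
So $v_1=v+O(\nu)$. By continuity, the coordinates remain valid up to $t_s$.

*Choice of $G$.* Set
$$\beta(t)=\int_0^{\nu^2t}B,\qquad\Phi=vX-\tfrac12v^2t-\beta-\theta ,$$
so that $\dot\Phi=-\frac18+O(\nu)$. Let $\Gamma=4\pi K_0^2\operatorname{sech}\pi K_0$, and choose $\varrho\in C_c^\infty$ with $\int e^{iK_0y}\varrho(y)\,dy=2v/\Gamma$. Define
$$\mathcal F(G,\kappa)(x)=\int_0^{t_s}f_\kappa(\nu^2t)\,e^{i\Phi(t)}\varrho(x-X(t))\,dt .$$
With $C_j=2v^{-1}\sup_\kappa\|f_\kappa\|_\infty\|\varrho^{(j)}\|_{L^1}$, this is a continuous map into $\mathcal C$.

Suppose that $G=\mathcal F(G,\kappa)$. Outside bounded neighborhoods of the finitely many points corresponding to jumps of $f$, as $\nu\to0$,
$$G'=-iK_0G+o(1),\qquad G(X(t))=\frac2\Gamma fe^{i\Phi}+o(1).\tag{28}$$
We show that $w$ then stays within $o(\sqrt\nu)$ in $L^2$ of
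$$w_*=\nu e^{i(vx-v^2t/2-\beta)}\,U\big(\nu(x-X),\nu^2t\big).$$
This function satisfies the left side of Eq. (25) with right side
$$\dot\beta w_*+\nu^2fe^{i(\Phi+\theta)}\delta(x-X)+i\nu^2(v-\dot X-\nu K_0M)\,e^{i(vx-v^2t/2-\beta)}U_y .\tag{29}$$
We compare the three terms with Eq. (25) in Duhamel's formula.

*(i) The recoil term.* We have $\|w\|_{H^2}\le C\sqrt\nu$ and $\|(\partial_x-iv)w_*\|\le C\nu^{3/2}$. Equation (27) therefore gives
$$|v-\dot X-\nu K_0M|\le C\sqrt\nu\,\|w-w_*\|+C\nu^2.$$
The last term of Eq. (29) thus has norm at most $C\nu^2\|w-w_*\|+C\nu^{7/2}$.

*(ii) The source.* Integrating Eq. (26) by parts twice and using Eq. (28),
$$\int\Sigma_0e^{-iv_1(x-X)}dx=-\frac{e^{i\theta}}{\eta_1}\int V_0''\operatorname{sech}\rho_1\,dx=\nu^2e^{i\theta}\big[fe^{i\Phi}+\bar fe^{-i\Phi}+o(1)\big].$$
The first term matches Eq. (29). Pass to the frame of velocity $v$ and the scaled variables $(y,s)$. There the difference of the sources is a uniformly bounded measure concentrating at $Y(s)=\nu(X-vt)$, which is uniformly Lipschitz. Its total weight $\sigma=\bar fe^{-2i\Phi-i\beta}+o(1)$ tends weakly to zero in $s$. The squared norm of its Duhamel integral is
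$$\iint\sigma(s)\overline{\sigma(s')}\,\frac{e^{i[Y(s)-Y(s')]^2/2(s'-s)}}{\sqrt{2\pi i(s'-s)}}\,ds\,ds'+o(1).$$
This tends to zero, because the kernel is uniformly integrable and is equicontinuous off the diagonal. The unscaled contribution is $o(\sqrt\nu)$.

*(iii) The term $\mathcal Lw_*-\dot\beta w_*$.* Linearize Eq. (25) in $w,p,q$. Terms localized near $X$ have norm $O(\nu^2\|w_*\|_\infty)=O(\nu^3)$. For $x<X$ the remaining terms are
$$V_0w_*+2\eta_1\int_{-\infty}^x(\dot v_1+V_0')\,q\,e^{\bar z_1(x'-x)}dx',$$
with $q=-w_*/\eta_1+o(\sqrt\nu)$ in $L^2$. There is a mirror expression for $x>X$. The offset $B$ cancels $\dot\beta$ to leading order.

By Eq. (28), up to $o(\nu^{5/2})$ in $L^2$, we are left with $\nu^2w_*$ times a combination of $G(X)$, $G(x)$ and their conjugates. The coefficients are constant on each side of $X$.

- The factor $G(X(t))$ oscillates on the fast time scale, while the rest of the Duhamel integrand is equicontinuous in $s$. The Riemann–Lebesgue lemma makes its contribution $o(\sqrt\nu)$.
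- The terms with $G(x)$ are concentrated within $O(1/\nu)$ of $x=vt$, at wavenumbers $v\pm K_0+o(1)$. They leave this region with relative velocity $\pm K_0$. Contributions emitted at scaled times $s\ne s'$ are therefore asymptotically orthogonal, and their integral is again $o(\sqrt\nu)$.

Altogether,
$$\|w-w_*\|(t)\le o(\sqrt\nu)+C\int_0^t(\|w\|_\infty^2+\nu^2)\,\|w-w_*\|\,dt',$$
and Gronwall's inequality proves the assertion. By scaling, $w(t_s)$ has an eigenvalue $z_2=iv+\nu Z+o(\nu)$, while $v_1=v-\nu K_0M+o(\nu)$. Equation (24) now shows that $\psi(t_s)$ is admissible, with $v_j=v+O(\nu)$ and
$$|\log(\eta_2/\nu)|<\alpha,\qquad R<\tfrac14r_0\nu,\qquad \kappa(v_2-v_1)\ge c\nu\ \text{ for }\kappa=\pm1.\tag{30}$$

At time $t_s$ both solitons are a distance of order $\nu^{-2}$ beyond the grating. Remove them one at a time and apply (B3), rescaled for the second. A forcing of norm $O(\nu^2)$ changes their speeds by at most $O(\sqrt\nu)$, so they continue to recede. By Eq. (10) the later change of $z_j$ is $O(e^{-c/\nu})$. Thus Eq. (30) holds for all $t\ge t_s$.

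## VI. CONSTRUCTION OF THE BARRIER

### A. Overview of the method

With $r_0$, $\eta_*$, $\alpha$ and the point source fixed, we choose in order $\nu$ small, $\ell$ large, $\epsilon$ small and a waiting time $t_*$ large. Put
$$t_k=(64v/u)^kt_*,\qquad\bar\eta_k=\nu e^{k\epsilon\ell},$$
and let $n$ be the first index with $\bar\eta_n\ge\min\eta_\pm$. The barrier is $V=V_0+V_1+\dots+V_{n+1}$.

For $1\le k\le n$, $V_k$ is a grating (20), with $L_k\in[ut_k/4,\,4vt_k]$ and with $a_k,K_k$ in the compact ranges of Sec. IV D. The last term is a smooth hill of height $E_B\in[0,2v^2]$, supported on $4vt_{n+1}+[0,2t_*]$. Its shape is a fixed dilated profile, with one maximum and nonzero slope elsewhere in the interior.

Radiation can reach every part of $V$ ahead of the solitons, so we determine all parameters simultaneously. Let $[\,\cdot\,]_h$ denote truncation to $[-h,h]$. We require:

1. $G=\mathcal F(G,\kappa_0)$, computed with $V_0$ alone.
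2. $L_k=x_1(t_k)$, truncated to its interval.
3. $a_k$ and $K_k$ are given by Sec. IV D from $\psi(t_k)$, with $\kappa=\kappa_k$ and $\kappa'=\kappa'_k=[\alpha^{-1}\log(\bar\eta_k/\eta_2)]_2$.
4. $\kappa_k=[D(t_{k+1})-D_*]_1$ for $0\le k<n$. The value $\kappa_n=\pm1$ is fixed so as to make the soliton of mass $T$ the faster one.
5. $E_B=(v_1^2+v_2^2)/4$, evaluated at $t_{n+1}$.

Each rule is continuous on a closed set of admissible states. Extend it continuously to all states, with the same convex range, by Tietze's theorem. The rules then define a continuous map of a compact convex set into itself. By Schauder's theorem there is a fixed point, which defines a static, smooth $V\ge0$. We now show that the extensions are never used.

### B. Analysis of the pumping stage

Define $\bar R_k=\frac14r_0\sqrt{\nu\bar\eta_k}$ while $\bar\eta_k\le\eta_*$. Afterwards let $\bar R_k$ grow by a factor $e^{C\epsilon\ell}$ per step. Then
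$$\bar R_k\le\tfrac14r_0\bar\eta_k,\qquad \bar R_n+\epsilon\ell\sum_k\bar R_k\le C\sqrt\nu .$$
We prove by induction that at time $2t_k$ the state is admissible, with $v_2-v_1=O(\nu)$ and
$$\Big|\log\frac{\eta_2}{\bar\eta_k}\Big|\le3\alpha,\qquad R\le\bar R_k,\qquad \Big|\mathcal E-\frac{v^2}2+\frac1{24}\Big|\le\sqrt\nu+C\epsilon\ell\sum_{i\le k}\bar R_i .\tag{31}$$
We also prove that if $\kappa_k=\pm1$, then $\kappa_k(v_2-v_1)$ has a positive lower bound independent of $t_*$. Equation (31) implies
$$v_j^2=v^2-\eta_1\eta_2+O(\sqrt\nu),\tag{32}$$
so both velocities stay strictly inside $[u/2,2v]$.

For $k=0$ this is Eq. (30). Indeed, as $t_*\to\infty$ the solution converges on bounded time intervals to the one with $V_0$ alone. Afterwards Eqs. (10) and (11) apply.

Assume the statement for $k<n$. Whatever its parameters, the next grating changes the eigenvalues by only $O(\epsilon)$, at fixed $\nu$ and $\ell$. The state therefore remains admissible, both solitons keep moving forward, and $L_{k+1}=x_1(t_{k+1})$.

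Suppose that $D(t_{k+1})\ge D_*+1$, so that $\kappa_k=1$. Then $v_2-v_1$ is positive, uniformly in $t_*$, throughout the flight between the gratings. The separation was bounded at the start of that flight. By Eq. (11), soliton 2 reaches the next grating with a lead proportional to $t_*$. It is far ahead when soliton 1 arrives, so $D(t_{k+1})$ is large and negative, a contradiction. The case $D(t_{k+1})\le D_*-1$ is excluded in the same way. Hence $|D(t_{k+1})-D_*|<1$.

Since the separation is bounded at both ends of the flight, the same argument shows that $v_2-v_1\to0$ during the flight as $t_*\to\infty$. Equations (21) and (22) therefore apply to grating $k+1$. They give the bounds on $R$ and $\mathcal E$, and afterwards
$$v_2-v_1=\epsilon\ell\eta_2[\kappa_{k+1}+O(r_0)].$$
They also show that $\log(\bar\eta/\eta_2)$ changes by $\epsilon\ell[1-\kappa'_{k+1}+O(r_0)]$. By rule 3, this change is negative near the upper limit in Eq. (31) and positive near the lower limit. The induction is complete.

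After the last grating, the masses are $T+O(\alpha)$ and $1-T+O(\alpha)$, and $R\le C\sqrt\nu$. By Eq. (32) both velocities are $u+O(\alpha)$. The soliton of mass $T$ is faster, by an amount bounded below independently of $t_*$.

### C. Sorting and the return journey

On the hill, Eqs. (9) and (10) give $\dot z_j=-iV'(x_j)+O(t_*^{-2})$. With Eq. (11), the pair $(x_j/t_*,v_j)$ converges, as a function of $t/t_*$, to a solution of Newton's equation. The changes in $\eta_j$ tend to zero. The height $E_B$ lies strictly between the two values of $v_j^2/2$. The faster soliton is therefore transmitted and the slower one reflected, each with asymptotically unchanged speed.

The reflected soliton must recross the gratings. Its local limits are now one-soliton states, and $F^0$ has zero mean in a periodic potential. By Eq. (13), each pumping grating changes its eigenvalue by $O(\epsilon\ell\bar R)$, where $\bar R=\max(R,\sqrt\nu)$.

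- For gratings with $\bar\eta_k>\eta_*$, the sum of the factors $\epsilon\ell$ is $O(1)$. Thus $R$ remains $O(\sqrt\nu)$.
- For the others, $K_k=K_0+O(\eta_*+\sqrt\nu)$. The phase advance $\eta^2h/2$ over one period is then close to $2\pi(1-T)^2v/u$. By Eq. (5) these gratings are nonresonant, provided $\eta_*$ and $\alpha$ were chosen small. Equation (14) bounds their total effect on $R$ by $O(\nu^{3/4}\log\nu^{-1})$.

Hence $R$ remains $O(\sqrt\nu)$, and the velocity changes by $O(\sqrt\nu\log\nu^{-1})$.

The seeding grating comes last. It has size $O(\nu^2)$ in $C^2$ and length $O(\nu^{-2})$. Fix a small $R_1$, divide the crossing into windows of duration $\tau=R_1^{-2}$, and apply Eq. (12) to each as $\nu\to0$. For a pure soliton $\operatorname{Re}F^0=0$, and $\operatorname{Im}F^0$ is the time derivative of a bounded function. By Eq. (13), each window therefore contributes
$$|\Delta z|\le C\nu^2\tau\max(R,R_1),$$
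with $C$ now depending on the point source. Gronwall's inequality bounds the total change by $CR_1$. Choosing $R_1$ small, and then $\nu$, makes it negligible.

Both solitons now recede from the support of $V$. By Eqs. (10) and (11), $\dot z_j$ decays exponentially, the state remains admissible, and $x_j/t\to\lim v_j$. By Eqs. (6) and (7), $\psi$ stays within $C\sqrt R$ in $L^2$ of a pure two-soliton state. That state separates into two sech profiles as $|x_1-x_2|\to\infty$, which gives Eq. (4).

Finally, $V$ is bounded and is supported in $x\ge v\nu^{-2}$, so $\int V|\psi_0|^2<\alpha$ for small $\nu$. This proves the theorem.

## VII. CONCLUSIONS

The inequality of Ref. [2] describes exactly which splittings static repulsive barriers can achieve to arbitrary accuracy. Every allowed splitting can be performed with arbitrarily little radiation, including equal splitting at every $v\ge1/4$. The gap seen for a Gaussian barrier, and the 17% loss at a $\delta$-function barrier, are properties of those particular shapes.

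The result is an existence theorem for the mean-field equation. The barrier is long and is tuned to the incident state, and the proof gives no useful bound on its length or tolerance. It does not determine the threshold of a given narrow barrier, nor does it address the quantum fluctuations studied in Ref. [2]. How closely a barrier of limited length can approach Eq. (1) remains open.
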